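\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\rm(\roman*),topsep=2pt,itemsep=0pt}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE \textbf{Torsion generators for simple vigorous groups:\\[4pt] a short proof}}\\[18pt]
\begin{minipage}{0.85\textwidth}
\small
Bleak, Donoven, Harper and Hyde (2026) showed that a finitely generated simple vigorous group, such as Thompson's group $V$, is $(m,n)$-generated whenever $m \geq 2$ and $n \geq 3$.
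We give a short proof that starts from the definitions.
It needs neither the earlier theorem that these groups are $2$-generated nor the homology group of clopen sets.
The same construction recovers their theorems on three involutions, minimal generating sets and direct products.
\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

Let $\C$ be Cantor space and let $G \leq \Homeo(\C)$.
For a clopen set $A$, the \emph{rigid stabiliser} $G_A$ consists of the elements of $G$ that are supported on $A$, that is, that fix every point outside $A$.
The group $G$ is \emph{vigorous} if, whenever $B, C \subsetneq A$ are nonempty clopen sets, some $\gamma \in G_A$ satisfies $B\gamma \subseteq C$.
This notion is due to Bleak, Elliott and Hyde \cite{BEH}, who proved that a simple vigorous group is $2$-generated as soon as it is finitely generated.
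Examples include Thompson's group $V$, the Brin--Thompson groups and R\"over's group.

Call a group \emph{$(m,n)$-generated} if it has a generating pair whose members have orders $m$ and $n$.
Our purpose is to give a simpler proof of the following theorem of Bleak, Donoven, Harper and Hyde \cite[Theorem~1]{BDHH}.
Its case $(m,n) = (2,3)$ settled a question of Sapir about $V$.

\begin{thm}
\label{thm:torsion}
For all integers $m \geq 2$ and $n \geq 3$, every finitely generated simple vigorous subgroup of $\Homeo(\C)$ is $(m,n)$-generated.
\end{thm}

With a little more work we obtain the most general form of this result, which is \cite[Theorem~9]{BDHH}.
A generating set is \emph{minimal} if none of its elements can be omitted.

\begin{thm}
\label{thm:products}
Let $(m_1, \dots, m_k) \neq (2,2)$ be a sequence of $k \geq 2$ integers, each at least $2$.
Any direct product of $l \geq 1$ finitely generated simple vigorous groups has a minimal generating set consisting of $k$ elements whose orders are $m_1, \dots, m_k$.
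\end{thm}

Taking $l = 1$ gives \cite[Theorems~4 and~7]{BDHH}, including generation by three involutions, which Schesler, Skipper and Wu \cite{SSW} proved independently for the Higman--Thompson groups.
We do not revisit the results of \cite{BDHH} on spread or the explicit generators given there for $V$.

The proof in \cite{BDHH} builds the generators $\alpha, \beta$ from a very particular generating pair $\sigma, \tau$ of a rigid stabiliser.
The product $\sigma\tau$ must have order $m$ and small support, and $[\sigma^r, \tau^r]$ must be nontrivial for a prescribed $r$.
Such a pair comes from a sharpened form of the $2$-generation theorem \cite[Proposition~2.8]{BDHH}, whose proof rests on the homology group of clopen sets.

We remove the need for that pair.
We cut $\C$ into a remainder and many blocks, and we permute the blocks by a long chain of $m$-cycles and $n$-cycles.
The chain has room for \emph{any number} of generators of order $m$ of a rigid stabiliser, so no $2$-generation theorem is required.
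The product $\alpha\beta$ preserves exactly one block and has finite order away from it, so a power of $\alpha\beta$ is already supported on a single block, with no commutator condition to arrange.
Only even permutations occur, so homology plays no role.

\begin{rem}
\label{rem:credit}
Several ideas in the proof are not new.
From \cite[Section~3]{BDHH} we keep the overall plan: twist a permutation of blocks so that $\alpha\beta$ acts in a chosen way on an invariant block, pass to a power, use simplicity to obtain a rigid stabiliser, and join the remainder to a block by an element of order $m$.
Torsion generators are spread over disjoint clopen sets in \cite{BEH} and \cite{SSW}.
Joining permutation diagrams and taking a power to isolate one cycle is the method of Higman and Conder \cite{Conder}, and Lucchini, Tamburini and Wilson \cite{LTW} insert the generators of a ring into large diagrams in a similar spirit.
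\end{rem}

Section~\ref{s:prelims} proves the three facts about vigorous groups that we use, so no outside result on these groups is assumed.
Theorem~\ref{thm:torsion} is proved in Section~\ref{ss:construction} and Theorem~\ref{thm:products} in Section~\ref{ss:applications}.

Maps are written on the right, with $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$.

\section{Preliminaries}
\label{s:prelims}

The three lemmas below are the parts that we need of Lemma~5.12, Lemma~5.2 and Proposition~5.4 of \cite{BEH}, and the last two proofs follow ideas from Section~4 of that paper.

In the definition of vigorous, we may clearly allow $B = \emptyset$ or $C = A$, and by shrinking $C$ we may ask that $B\gamma \subsetneq C$.
We will also use that $(G_U)^\gamma = G_{U\gamma}$ for $\gamma \in G$, and that if $\eta$ is supported on $U$, then $\eta^\gamma$ depends only on the restriction of $\gamma$ to $U$.

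\begin{lemma}
\label{lem:alt}
Let $G$ be vigorous, let $U$ and $A$ be disjoint nonempty clopen sets and let $N \geq 1$.
Then there exist $\gamma_0 = 1, \gamma_1, \dots, \gamma_N \in G$ such that
\begin{enumerate}
\item $U\gamma_1, \dots, U\gamma_N$ are disjoint and their union is a proper subset of $A$
\item for each even permutation $g$ of $\{0, \dots, N\}$, the group $G$ contains the homeomorphism that sends $u\gamma_i$ to $u\gamma_{ig}$, for $u \in U$ and $0 \leq i \leq N$, and fixes all other points.
\end{enumerate}
In particular, every finite alternating group embeds in $G$.
\end{lemma}

\begin{proof}
Take disjoint nonempty clopen sets $A_1, \dots, A_N \subseteq A$ that do not cover $A$, and choose $\gamma_i \in G_{U \cup A_i}$ with $U\gamma_i \subseteq A_i$.
The rule in (ii) defines a faithful action of the whole symmetric group on $\C$.
Let $i, j \geq 1$ be distinct.
Then $\gamma_j$ agrees with $(0\ j)$ on $U \cup A_i$, which supports $\gamma_i$, and $\gamma_i$ agrees with $(0\ i)$ on $U \cup A_j$, which supports $(0\ j)$.
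Hence
\[
[\gamma_i, \gamma_j] = [\gamma_i, (0\ j)] = (0\ j)^{\gamma_i}(0\ j) = (i\ j)(0\ j).
\]
These $3$-cycles lie in $G$ and generate the alternating group.
\end{proof}

\begin{lemma}
\label{lem:union}
Let $G$ be simple and vigorous.
If $U$ and $W$ are clopen sets that meet, then $G_{U \cup W} = \gen{G_U, G_W}$.
\end{lemma}

\begin{proof}
Write $A = U \cup W$ and let $Z \subsetneq A$ be clopen.
By symmetry, assume that $W \not\subseteq Z$.
Choose $\gamma \in G_W$ with $(Z \cap W)\gamma \subseteq U \cap W$.
Then $Z\gamma \subseteq U$, so $G_Z \leq \gen{G_U, G_W}$.

It remains to see that these groups $G_Z$ generate $G_A$.
If $A = \C$, then they generate a nontrivial normal subgroup, which is $G$.
Otherwise, let $\eta \in G_A$.
Choose a nonempty clopen set $P$ with $P \cup P\eta \subsetneq A$, and choose $\delta \in G_{P \cup (\C \setminus A)}$ with $P\delta \subsetneq P$.
Then $\eta^\delta$ is supported on $A\delta \subsetneq A$.
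The element $\eta^{-1}\eta^\delta = (\delta^{-1})^\eta\delta$ is supported both on $A$ and on $P \cup P\eta \cup (\C \setminus A)$, and therefore on $P \cup P\eta$.
So $\eta^\delta$ and $\eta^{-1}\eta^\delta$ each lie in some $G_Z$, as required.
\end{proof}

\begin{lemma}
\label{lem:copy}
If $G$ is simple and vigorous, then $G_D \cong G$ for some clopen set $\emptyset \subsetneq D \subsetneq \C$.
\end{lemma}

\begin{proof}
Partition $\C$ into nonempty clopen sets $P$, $Q$ and $T$, and choose $\gamma \in G_{Q \cup T}$ with $Q\gamma \subsetneq Q$.
Let $D = P \cup Q\gamma \cup T$.
There is a homeomorphism $\C \to D$ that agrees with $\gamma$ on $P \cup Q$ and with the identity on $P \cup T$.
Conjugating by it, and extending by the identity outside $D$, gives an embedding $G \to \Homeo(\C)$ that maps $G_{P \cup Q}$ onto $G_{P \cup Q\gamma}$ and $G_{P \cup T}$ onto itself.
By Lemma~\ref{lem:union}, it maps $G = \gen{G_{P \cup Q}, G_{P \cup T}}$ onto $\gen{G_{P \cup Q\gamma}, G_{P \cup T}} = G_D$.
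\end{proof}

\section{Torsion generating sets}
\label{s:torsion}

\subsection{Main construction}
\label{ss:construction}

We begin with the finite permutations that underlie our generators.

\begin{definition}
\label{def:frame}
A pair $(a,b)$ of permutations of a finite set $\Omega$ is a \emph{frame} if $ab$ has exactly two orbits, one of which is a single point $\infty$ that is moved by $a$.
\end{definition}

In a frame, $\gen{a,b}$ is transitive on $\Omega$.
Frames are easy to enlarge, because two cycles with exactly one point in common multiply to a single cycle:
\begin{equation}
\label{eq:join}
(w\ u_1\ \cdots\ u_i)(w\ v_1\ \cdots\ v_j) = (w\ u_1\ \cdots\ u_i\ v_1\ \cdots\ v_j).
\end{equation}
Thus, if $(a,b)$ is a frame and $c$ is a cycle through one point of $\Omega \setminus \{\infty\}$ and some new points, then $(ca,b)$ and $(a,bc)$ are frames on the enlarged set.

\begin{lemma}
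\label{lem:frame}
Let $m \geq 2$, $n \geq 3$ and $j \geq 1$.
There is a frame $(a,b)$ in which $a$ is a product of $j$ disjoint $m$-cycles, $b$ is a product of $j$ disjoint $n$-cycles and $a$ has $j(n-2)$ fixed points.
\end{lemma}

\begin{proof}
For $j = 1$, take $a = (\infty\ w\ u_1\ \cdots\ u_{m-2})$ and $b = (w\ \infty\ v_1\ \cdots\ v_{n-2})$, whose product is $(w\ u_1\ \cdots\ u_{m-2}\ v_1\ \cdots\ v_{n-2})$.
To increase $j$ by one, multiply $a$ on the left by an $m$-cycle through a fixed point of $a$ and $m-1$ new points.
Then multiply $b$ on the right by an $n$-cycle through one of those new points and $n-1$ further new points.
The result is a frame, in which $a$ has lost one fixed point and gained $n-1$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1, >=stealth,
  blk/.style={circle, draw, inner sep=0pt, minimum size=7mm}]
  \node[blk] (ni)  at (0,0.8)    {$\infty$};
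  \node[blk] (n11) at (0,-0.8)   {$11$};
  \node[blk] (n1)  at (1.3,0)    {$1$};
  \node[blk] (n10) at (2.6,0)    {$10$};
  \node[blk] (n2)  at (3.4,1.3)  {$2$};
  \node[blk] (n3)  at (4.2,0)    {$3$};
  \node[blk] (n9)  at (5.5,0)    {$9$};
  \node[blk, label=above:{$\xi_1$}] (n4) at (6.3,1.3) {$4$};
  \node[blk] (n5)  at (7.1,0)    {$5$};
  \node[blk] (n8)  at (8.4,0)    {$8$};
  \node[blk, label=right:{$\xi_2$}] (n6) at (9.7,0.8)  {$6$};
  \node[blk, label=right:{$\xi_3$}] (n7) at (9.7,-0.8) {$7$};
  \node[draw, minimum size=7mm] (R) at (1.8,1.7) {$R$};
  \foreach \u/\v in {ni/n1, n1/n11, n11/ni, n2/n3, n3/n10, n10/n2,
                     n4/n5, n5/n9, n9/n4, n6/n7, n7/n8, n8/n6}
    \draw[->] (\u) -- (\v);
  \foreach \u/\v in {n1/n10, n3/n9, n5/n8}
    \draw[ultra thick] (\u) -- (\v);
  \draw[ultra thick] (n11) to[bend left=60] node[left] {$\sigma$} (ni);
  \draw[thick, dashed] (R) -- node[above] {$\pi$} (n2);
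\end{tikzpicture}
\caption{A frame with $(m,n,j) = (2,3,4)$, where $a$ is drawn with thick edges and $b$ with arrows. Here $ab = (1\ 2\ \cdots\ 11)$. Greek letters mark where $\alpha$ differs from $a$ in \eqref{eq:alpha}.}
\label{fig:frame}
\end{figure}

We now turn a frame into a generating pair (see Figure~\ref{fig:frame}).
Only part~(i) of the next result is needed for Theorem~\ref{thm:torsion}.

\begin{proposition}
\label{prop:main}
Let $G$ be simple and vigorous, and let $\emptyset \subsetneq D \subsetneq \C$ be a clopen set such that $S = G_D$ is simple.
Let $m \geq 2$, suppose that $S = \gen{\xi_1, \dots, \xi_d}$ with each $\xi_i^m = 1$, and write $\sigma = (\xi_1 \cdots \xi_d)^{-1}$.
Let $(a,b)$ be a frame of even permutations of $\Omega$ in which $a$ has order $m$ and more than $d$ fixed points.
Assume that the order of $\sigma$, which may be infinite, exceeds $r = (m|\Omega|)!$.
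Then we can identify $\Alt(\Omega)$ with a subgroup of $G$ and find $\alpha \in G$ of order $m$ such that
\begin{enumerate}
\item $G = \gen{\alpha, b}$
\item if $\sigma$ has finite order, then $|\sigma| \leq |\alpha b| < \infty$
\item if $X \subseteq \Alt(\Omega)$ and $\gen{a,X}$ is intransitive on $\Omega$, then $\gen{\alpha,X} \neq G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Label $\Omega$ as $\{1, \dots, N, \infty\}$ so that $ab = (1\ 2\ \cdots\ N)$ and $a$ sends $N$ to $\infty$.
Then $\infty b = 1$.
Choose fixed points $f_0 < f_1 < \dots < f_d < N$ of $a$.

Lemma~\ref{lem:alt} partitions $\C$ into \emph{blocks} $D_\omega = D\gamma_\omega$, for $\omega \in \Omega$, and a nonempty clopen remainder $R$.
Write $(p,\omega)$ for the point $p\gamma_\omega$, where $p \in D$.
By the same lemma, we may regard $g \in \Alt(\Omega)$ as the element of $G$ that fixes $R$ pointwise and sends $(p,\omega)$ to $(p,\omega g)$.
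For $\xi \in S$, let $\xi_{[\omega]} = \xi^{\gamma_\omega}$ be the corresponding element of $G_{D_\omega}$.

Let $W = R \cup D_{f_0}$.
Apply Lemma~\ref{lem:alt} again, to $R$ and $2m-1$ translates of $R$ inside $D_{f_0}$.
A product of two disjoint $m$-cycles on these $2m$ sets is an element $\pi \in G_W$ of order $m$ that fixes some point of $D_{f_0}$ and satisfies $R \subseteq D_{f_0}\pi$.
Define
\begin{equation}
\label{eq:alpha}
\alpha = \pi \cdot (\xi_1)_{[f_1]} \cdots (\xi_d)_{[f_d]} \cdot a^{\sigma_{[\infty]}}.
\end{equation}
The last factor is supported on the blocks moved by $a$, so the factors have disjoint supports and $\alpha$ has order $m$.
Explicitly, $\alpha$ agrees with $\pi$ on $W$, and
\begin{equation}
\label{eq:action}
(p,\omega)\alpha = (p\lambda_\omega, \omega a) \quad \text{for } \omega \neq f_0,
\end{equation}
where $\lambda_{f_i} = \xi_i$ for $1 \leq i \leq d$, $\lambda_N = \sigma$, $\lambda_\infty = \sigma^{-1}$ and every other $\lambda_\omega$ is trivial.
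Write $H = \gen{\alpha,b}$ and $\tau = \alpha b$.

We first claim that
\begin{equation}
\label{eq:power}
\tau^r = (\sigma^{-r})_{[\infty]} \neq 1.
\end{equation}
By \eqref{eq:action}, $\tau$ acts on $D_\infty$ as $(\sigma^{-1})_{[\infty]}$, and $(p,j)\tau = (p\lambda_j, j+1)$ for $j \neq f_0, \infty$, with indices read modulo $N$.
In particular, every $\tau$-orbit outside $D_\infty$ meets $W$.
Let $w \in W$.
If $w\pi \in R$, then $w\tau = w\pi$.
Otherwise $w\pi = (p,f_0)$ for some $p$, so $w\tau = (p,f_0+1)$, and $N-1$ further steps give
\[
w\tau^N = (p\,\xi_1 \cdots \xi_d\,\sigma,\ f_0) = (p,f_0) = w\pi.
\]
Either way, $\tau$ carries $w$ to $w\pi$ in at least one and at most $N$ steps.
Since $\pi^m = 1$, the $\tau$-orbit of $w$ has size at most $mN$.
Hence $\tau^r$ is trivial outside $D_\infty$, which proves \eqref{eq:power} and also~(ii).

Next we claim that $H$ contains every $G_{D_\omega}$.
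Let $M_\omega = \{ \xi \in S \mid \xi_{[\omega]} \in H \}$, a subgroup of $S$.
Conjugating by $b$ and by $\alpha$ shows that
\[
M_{\omega b} = M_\omega \ \text{ for all } \omega
\qquad \text{and} \qquad
M_{\omega a} = (M_\omega)^{\lambda_\omega} \ \text{ for } \omega \neq f_0.
\]
If $1 \leq j < N$, then either $ja = j$ or $\lambda_j = 1$, so $M_{j+1} = M_{jab} = M_{ja} = M_j$.
Also $M_\infty = M_{\infty b} = M_1$.
Thus all of the $M_\omega$ are the same subgroup $M$.
Taking $\omega = f_i$ shows that $\xi_i$ normalises $M$, so $M$ is normal in $S$, and $M \neq 1$ by \eqref{eq:power}.
Therefore $M = S$, as claimed.

Now $H$ contains $G_{D_{f_0}}$ and its conjugate by $\alpha$, namely $G_{D_{f_0}\pi}$.
The sets $D_{f_0}$ and $D_{f_0}\pi$ meet and their union is $W$, so $G_W \leq H$ by Lemma~\ref{lem:union}.
Thus $H$ contains $\pi$, $\sigma_{[\infty]}$ and each $(\xi_i)_{[f_i]}$, so $a \in H$ by \eqref{eq:alpha}.
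Since $\gen{a,b}$ fixes $R$ and is transitive on the blocks, conjugating $G_W$ gives $G_{R \cup D_\omega} \leq H$ for all $\omega$.
The sets $R \cup D_\omega$ cover $\C$ and all contain $R$, so $H = G$ by Lemma~\ref{lem:union}.
This proves~(i).

For (iii), take an orbit of $\gen{a,X}$ that omits $f_0$.
By \eqref{eq:action}, the union of the corresponding blocks is invariant under $\gen{\alpha,X}$, whereas a vigorous group preserves no nonempty proper clopen set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $G$ be the given group, and choose $D$ with $S = G_D \cong G$ by Lemma~\ref{lem:copy}.
By Lemma~\ref{lem:alt}, $S$ has elements of order $m$.
As $S$ is simple and finitely generated, some finite list of such elements generates $S$.
The group $S$ also has an element of infinite order, since $G$ has an element that maps a clopen set properly into itself.
Every element of $S$ is a product of elements of order $m$, so we can extend our list to a list $\xi_1, \dots, \xi_d$ of elements of order $m$ whose product has infinite order.

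Take the frame $(a,b)$ of Lemma~\ref{lem:frame} with $j > d$ even, so that $a$ and $b$ are even permutations.
Proposition~\ref{prop:main}(i) gives $G = \gen{\alpha,b}$, where $|\alpha| = m$ and $|b| = n$.
\end{proof}

\subsection{Applications}
\label{ss:applications}

Proposition~\ref{prop:main} places no condition on the order of $b$.
To obtain more generators, we may therefore take $b$ to be a product of several permutations.

\begin{lemma}
\label{lem:frame_k}
Let $k \geq 2$ and $d, m_1, \dots, m_k \geq 2$.
Assume either that $m_2 \geq 3$, or that $k \geq 3$ and every $m_i$ is $2$.
Then there are even permutations $a_1, \dots, a_k$ of a finite set, of orders $m_1, \dots, m_k$, such that
\begin{enumerate}
\item $(a_1, a_2 \cdots a_k)$ is a frame and $a_1$ has more than $d$ fixed points
\item for each $2 \leq h \leq k$, the group $\gen{a_i \mid i \neq h}$ is intransitive.
\end{enumerate}
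\end{lemma}

\begin{proof}
Fix an even integer $j > d$.
If $k = 2$, use Lemma~\ref{lem:frame} with $(m,n) = (m_1,m_2)$.

If $k = 3$ and every $m_i$ is $2$, let $(a_1,b)$ be the frame of Lemma~\ref{lem:frame} with $(m,n) = (2,3)$.
Splitting each $3$-cycle of $b$ into two transpositions gives $b = a_2a_3$ for even involutions $a_2$ and $a_3$.
If two involutions generate a transitive group, then their Schreier graph is a path or a cycle, so each fixes at most two points.
As $a_1$ fixes at least three points, (ii) holds.

In all other cases, construct $a_1, \dots, a_{k-1}$ by induction.
Let $a_k$ be a product of two disjoint $m_k$-cycles, each through one old point other than $\infty$ and $m_k - 1$ new points.
Then (i) holds by \eqref{eq:join}.
Part (ii) holds for $h = k$ because the earlier permutations fix the new points.
It persists for $h < k$ because no cycle of $a_k$ joins two old points.
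\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Reorder the $m_i$ so that Lemma~\ref{lem:frame_k} applies, and write $m = m_1$.
Let $G$ be a finitely generated simple vigorous group.
We claim that $G$ has a minimal generating set $\{\alpha_1, \dots, \alpha_k\}$ of size $k$, with $|\alpha_i| = m_i$, for which the order of $\alpha_1 \cdots \alpha_k$ is finite and as large as we please.

As before, choose $S = G_D \cong G$ and finitely many elements of order $m$ that generate $S$.
Appending their inverses in reverse order gives a list $\xi_1, \dots, \xi_{d-2}$ with trivial product.
Fix $a_1, \dots, a_k$ as in Lemma~\ref{lem:frame_k} for this $d$.
Now let $q \geq 1$, and let $c_i$ be an $m$-cycle on the integers from $(i-1)(m-1)$ to $i(m-1)$.
The permutations $c_{4q-1} \cdots c_3c_1$ and $c_2c_4 \cdots c_{4q}$ are even and have order $m$.
By \eqref{eq:join}, their product is a cycle of length $4q(m-1)+1$.
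Let $\xi_{d-1}$ and $\xi_d$ be copies of these two permutations in $S$, as provided by Lemma~\ref{lem:alt}.

For all large $q$, Proposition~\ref{prop:main} applies to the frame $(a_1, a_2 \cdots a_k)$.
By (i) and (ii) of that proposition, $\alpha, a_2, \dots, a_k$ generate $G$ and their product has finite order at least $4q(m-1)+1$.
Omitting $\alpha$ leaves a finite group, and omitting any $a_h$ leaves a proper subgroup by (iii).
This proves the claim.

Let $G_1, \dots, G_l$ be the factors of the direct product.
Choose such a generating set in each factor, so that the $l$ products have distinct orders.
We finish with an argument that goes back to Hall \cite{Hall}.
Our choices define surjections $\theta_s \colon F \to G_s$ from the free group $F$ of rank $k$, whose kernels $K_1, \dots, K_l$ are distinct maximal normal subgroups.
Hence $K_t\theta_s = G_s$ for $t \neq s$.
As $G_s$ is perfect, the iterated commutator of the subgroups $K_t$ with $t \neq s$ maps onto $G_s$, and it maps trivially to every other factor.
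Therefore $F$ maps onto $G_1 \times \cdots \times G_l$.
The images of the free generators have orders $m_1, \dots, m_k$, and projecting to $G_1$ shows that none of them can be omitted.
\end{proof}

\end{document}
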